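\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\uu}{\mathfrak u}
\newcommand{\nn}{\mathfrak n}
\newcommand{\go}{\mathring{\mathfrak g}}
\newcommand{\ko}{\mathring{\mathfrak k}}
\newcommand{\po}{\mathring{\mathfrak p}}
\newcommand{\Go}{\mathring G}
\newcommand{\tauo}{\mathring\tau}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Hc}{\mathcal H}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
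\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\alph*.)}

\begin{document}

\begin{center}
{\LARGE\sc $\kk$-structure of integrable highest weight\\[2mm]
representations of affine algebras}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\medskip\hrule\medskip
{\small\noindent
We restrict an arbitrary integrable highest weight representation of an
untwisted affine Kac-Moody algebra to the maximal compact subalgebra $\kk$ and
determine all its finite dimensional quotients. This extends a theorem of
K\"onig from the simply-laced basic representation to all such types and
levels, and removes the hypothesis that the quotient be a representation of the
parabolic algebra. The radical vanishes in every case except the basic
representation of $\mathfrak e_9$, which has a unique maximal
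$\kk$-subrepresentation and an infinite cosocle filtration. At level one, every
simple subquotient is finite dimensional. At every level, there are
subrepresentations which finite dimensional quotients do not detect.}
\medskip\hrule

\tableofcontents

\section{Introduction}
The fixed points of the Cartan-Chevalley involution of an affine Kac-Moody
algebra $\g$ form its maximal compact subalgebra $\kk$ \cite{Berman}. Unlike
$\g$, this algebra has many non-trivial finite dimensional representations.
Those that describe the fermions of two-dimensional supergravity depend only on
the Taylor expansion of a loop at the points $t=\pm1$ \cite{NS}, and so they are
representations of a parabolic algebra \cite{KKLN}. The gauge fields take values
in the basic representation of $\g$ \cite{SW}. This raises the problem of
understanding a highest weight representation of $\g$ as a representation of
$\kk$.

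K\"onig \cite{Koenig} treated the basic representation of a simply-laced algebra
with vertex operators. He constructed a chain of subrepresentations of finite
codimension with zero intersection, and showed that it accounts for all finite
dimensional quotients which are representations of the double parabolic algebra.
He left open the non-simply-laced algebras, the other highest weights, and the
removal of the parabolic hypothesis.

We settle these three questions for the untwisted algebras. The main observation
is that the $\kk$-finite vectors in the dual of a highest weight representation
carry commuting integrable actions of further affine algebras, one for each
value of $x=t+t^{-1}$. We then study the subrepresentations of infinite
codimension, which are needed for the cosocle filtration.

We work over $\C$; Appendix \ref{app:def} explains the passage to the split real
form. Let $L$ be an integrable highest weight representation of level
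$\ell\geq1$. For a finite set $S\subset\C$ containing $\pm2$, let
$I_S\subset\kk$ be the ideal of loops that vanish whenever $x\in S$, and put
\[
W^S_N=I_S^{N+1}L,\qquad N\geq-1 .
\]
Each $p\in S$ carries an affine algebra $\g_p$, defined in Subsection
\ref{sec:local}. A \emph{label} $\lambda$ is a choice of an integrable highest
weight representation of level $\ell$ for each $\g_p$. There are finitely many
labels. We write $\Hc_\lambda$ for the graded tensor product of these
representations and $V_\lambda$ for its part of degree zero. The multiplicity
space $B_\lambda=\Hom_\kk(L,V_\lambda^*)$ is the solution space of an explicit
finite linear system, given in Proposition \ref{prop:pres}.

\begin{theorem}\label{thm:main}
Let $\g$ be the untwisted affine algebra of any simple Lie algebra $\go$, and
let $L$ be any integrable highest weight representation of level $\ell\geq1$.
\begin{enumerate}
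\item For each $S$, the $W_N^S$ with $N\geq0$ are proper $\kk$-subrepresentations
of finite codimension, the quotients $W^S_{N-1}/W^S_N$ are semisimple, and
$\bigcap_NW^S_N=0$. As representations of $\kk$,
\begin{equation}\label{eq:main}
(L/W_N^S)^*\;\simeq\;\bigoplus_\lambda B_\lambda\otimes(\Hc_\lambda)_{\leq N}.
\end{equation}
\item Every $\kk$-subrepresentation of finite codimension contains some $W_N^S$.
The simple finite dimensional quotients of $L$ are the $V_\lambda^*$ with
$B_\lambda\neq0$.
\item If $(\go,\ell)\neq(E_8,1)$, then $\rad L=0$. If $(\go,\ell)=(E_8,1)$, then
$L$ has a unique maximal subrepresentation, of codimension $256$. In this case
the cosocle filtration has infinitely many non-zero terms and zero intersection,
and $\rad^2L$ has infinite codimension.
\item If $\ell=1$, then every proper quotient of $L$ contains only finitely many
$\ko$-types, where $\ko=\kk\cap\go$, and every simple subquotient of $L$ is
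finite dimensional.
\item $L$ is not Noetherian over $\kk$, and it has a subrepresentation which is
not an intersection of subrepresentations of finite codimension.
\end{enumerate}
\end{theorem}

The setting of \cite{Koenig} is $S=\{\pm2\}$, $\go$ simply-laced and
$L=L(\Lambda_0)$. Part \textit{c} corrects part \textit{c} of Theorem 1 there.
With the radical defined as in \cite{Koenig}, by all maximal
$\kk$-subrepresentations, the cosocle filtration never consists of
subrepresentations of finite codimension. One does obtain such a filtration if
only simple quotients supported at $t=\pm1$ are admitted (Remark
\ref{rem:relative}). A two-dimensional example in Subsection \ref{sec:sl2} shows
the difference.

The closest other work concerns conformal blocks. For the current algebra
$\go[t^{-1}]$ in place of $\kk$, the analogue of \eqref{eq:main} with $N=0$ is
known \cite{FKLMM}, \cite[Theorem 3.1]{Feigin}. The $B_\lambda$ are twisted
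conformal blocks in the sense of Hong and Kumar \cite{HK}, and the possibility of
computing them from $V_\lambda$ is a form of propagation of vacua
\cite{Beauville,HK}. Letting currents with poles act on a dual space is a
standard device of that theory. Our proofs do not rely on these results. Part
\textit{d} resembles a theorem of Biswal and Sierra \cite{BS}, by which the
proper quotients of the enveloping algebra of a loop algebra have polynomial
growth. Further sources are credited where they are used.

The strongest statement one could hope for is that the finite dimensional
quotients determine all subrepresentations. Part \textit{e} disproves this for
every $L$. Three points remain open. We do not decide whether infinite
dimensional simple subquotients exist for $\ell\geq2$; part \textit{c} does not
depend on this. For $\mathfrak e_9$ we give $\rad^nL$ explicitly only for
$n\leq2$. Finally, we do not treat twisted $\g$.

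\paragraph{Outline.}
Sections \ref{sec:affine} and \ref{sec:compact} introduce $\g$, $\kk$ and the
algebras $\g_p$. Section \ref{sec:action} presents $L$ by generators and
relations over $\kk$ and constructs a first quotient. Section
\ref{sec:structure} proves Theorem \ref{thm:main}, in the order \textit{a},
\textit{b}, \textit{d}, \textit{c}, \textit{e}. Section \ref{sec:examples}
contains examples. The appendices collect definitions and two auxiliary
computations.

\section{Affine algebra and highest weight representations}\label{sec:affine}
This section fixes the notation and states the facts from \cite{Kac} that we use.

\paragraph{Affine algebra.}
Let $\go$ be a complex simple Lie algebra of rank $r$, with highest root $\theta$
and simply connected group $\Go$. Normalize the invariant form by
$(\theta|\theta)=2$. The affine algebra is $\g=\go[t,t^{-1}]\oplus\C K$, the
central extension of the loop algebra with cocycle $\Res_{t=0}(d\xi|\eta)$. Its
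Chevalley generators are $e_i,f_i,h_i$ for $0\leq i\leq r$. The derivation is
used only to define degrees and weights.

\paragraph{Highest weight representations.}
Let $L=L(\Lambda)$ be integrable, with highest weight vector $v_\Lambda$ and
level $\ell\geq1$. It is graded, $L=\bigoplus_{d\geq0}L_d$, and $J\otimes t^n$
lowers the degree by $n$. Hence every Laurent series in $\go((t))$ acts on $L$.
The following holds for all symmetrizable Kac-Moody algebras.
\begin{enumerate}[label=(R\arabic*)]
\item $L(\Lambda)$ is the quotient of the Verma module by the submodule generated
by the singular vectors $f_i^{\Lambda(h_i)+1}v_\Lambda$
\cite[Corollary 10.4]{Kac}.
\item Consider a module over the derived algebra in which each $f_i$ is locally
nilpotent and each vector is killed by all sufficiently long products of the
$e_i$. It is a direct sum of integrable irreducible highest weight modules
\cite[Theorem 10.7]{Kac}.
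\item Every weight $\nu$ of $L(\Lambda)$ satisfies
$(\nu|\nu)\leq(\Lambda|\Lambda)$ \cite[Proposition 11.4]{Kac}. The
\emph{extremal} weights $w\Lambda$, with $w$ in the Weyl group, have multiplicity
one. The contravariant form is non-degenerate, and distinct weight spaces are
orthogonal.
\end{enumerate}

\section{Maximal compact subalgebra and representations}\label{sec:compact}
We describe $\kk$ as a Lie algebra over $\C[x]$ and then attach an affine algebra
to each value of $x$.

\subsection{Maximal compact subalgebra}
Let $\tauo$ be the Cartan-Chevalley involution of $\go$, with eigenspaces $\ko$
and $\po$ for the eigenvalues $+1$ and $-1$. With $x=t+t^{-1}$ and $y=t-t^{-1}$,
\begin{equation}
\kk=\{\xi\in\go[t,t^{-1}]\mid\xi(t^{-1})=\tauo\,\xi(t)\}=\ko[x]\oplus y\,\po[x].
\end{equation}
The cocycle vanishes on $\kk$, and $\kk$ is generated by the elements
$b_i=e_i-f_i$ \cite{Berman}. It is a free $\C[x]$-module of finite rank with a
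$\C[x]$-bilinear bracket. For $p=a+a^{-1}\neq\pm2$, evaluation at $t=a$
identifies $\kk/(x-p)\kk$ with $\go$. The structure theorem for
$\C[x]$-modules gives the following.
\begin{itemize}
\item[($*$)] If a $\C[x]$-submodule of $\kk$ maps onto $\kk/(x-p)\kk$ for some
$p$, then it contains $q\kk$ for a non-zero $q\in\C[x]$. If it does so for all
$p$ outside a finite set $S$, then $q$ can be chosen with all zeros in $S$.
\end{itemize}

\begin{lemma}\label{lem:ideals}
\begin{enumerate}
\item Every ideal $\mathfrak i\subset\kk$ of finite codimension contains $q\kk$
for some $q\neq0$.
\item For each $p\in\C$, the algebra $\kk[(x-p)^{-1}]$ is $t$-adically dense in
$\go((t))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $\C[x]\mathfrak i$ has finite codimension, so it contains some
$q_1\kk$ with $q_1\neq 0$. Then
$\mathfrak i\supset[\kk,\mathfrak i]=[\kk,\C[x]\mathfrak i]\supset q_1[\kk,\kk]$.
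As $\go$ is perfect, ($*$) applies to the last module. For \textit{b}, note that
$(x-p)^{-1}$ is a uniformizer of $\C((t))$ and that
$\kk\otimes_{\C[x]}\C((t))=\go((t))$.
\end{proof}

\subsection{Parabolic algebras and their affine extensions}\label{sec:local}
For $p=a+a^{-1}$ put
\[
\Oc_p=\kk\otimes_{\C[x]}\C[[x-p]],\qquad \Kc_p=\kk\otimes_{\C[x]}\C((x-p)).
\]
If $p\neq\pm2$, the coordinate $u=t-a$ gives $\Kc_p=\go((u))$. If $p=\pm2$, the
coordinate $u=(t-a)/(t+a)$ changes sign under $t\mapsto t^{-1}$, and
$\Kc_p=\ko((u^2))\oplus u\,\po((u^2))$. In both cases $\Oc_p$ consists of the
series without pole. The sum $\Oc_2\oplus\Oc_{-2}$ is the double parabolic
algebra of \cite{Koenig}. Nicolai and Samtleben \cite{NS} observed that each
summand is half of a twisted loop algebra.

Let $\g_p=\Kc_p\oplus\C K$ be the central extension with cocycle
\begin{equation}
c_p(\xi,\eta)=\Res_{u=0}(d\xi|\eta)\quad(p\neq\pm2),\qquad
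c_{\pm2}(\xi,\eta)=\tfrac12\Res_{u=0}(d\xi|\eta).
\end{equation}
The Laurent polynomial part of $\g_p$ is a derived affine Kac-Moody algebra with
canonical central element $K$; see \cite[Theorems 8.5 and 8.7]{Kac} and
\cite[Section 2]{HK}. Its Chevalley generators have the form $e\otimes u^s$ and
$f\otimes u^{-s}$ with $s\geq0$. Here $e,f\in\go$ are nilpotent and have non-zero
weight under a Cartan subalgebra $\mathfrak t_p$ of the degree zero part, which
is $\go$ or $\ko$.

From now on $S$ is a finite set containing $\pm2$. Put
\[
q_S=\prod_{p\in S}(x-p),\qquad \Oc=\bigoplus_{p\in S}\Oc_p,\qquad
\Kc=\bigoplus_{p\in S}\Kc_p ,
\]
and let $\Oc^+\subset\Oc$ consist of the series without constant term. By the
Chinese remainder theorem, $\kk$, $I_S$ and $\kk[q_S^{-1}]$ are dense in $\Oc$,
$\Oc^+$ and $\Kc$, respectively.

We have $[\po,\po]=\ko$ and $[\ko,\po]=\po$. Therefore $\Oc^+$ is topologically
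generated in degree one, and $[\Oc,\Oc^+]=\Oc^+$. Call a finite dimensional
representation \emph{supported in $S$} if some $q_S^n\kk$ kills it. By Lemma
\ref{lem:ideals}, every finite dimensional representation is supported in some
$S$. The bracket of a finite dimensional Lie algebra with a solvable ideal kills
every simple finite dimensional module. Hence $I_S$ kills every simple
representation supported in $S$.

For a label $\lambda$, grade $\Hc_\lambda$ so that $J\otimes u^j$ lowers the
degree by $j$ and the lowest degree is zero. The vectors killed by $\Oc^+$ form
the degree zero part $V_\lambda$. It is a simple module over the reductive
algebra $\Oc/\Oc^+=\kk/I_S$, and it determines $\lambda$. For $p\neq\pm2$, its
factor at $p$ is a simple $\go$-module $V(\mu)$ with $\mu(\theta^\vee)\leq\ell$.
The choice $\mu=0$ gives the \emph{vacuum module}.

\section{Compact subalgebra on highest weight representations}\label{sec:action}
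We first describe $L$ by generators and relations over $\kk$. For finite
dimensional $\g$ the following proposition is due to Kostant
\cite[Theorem 1.24]{Kostant}. Put $m_i=\Lambda(h_i)$ and
\[
P_i(X)=\prod_{j=0}^{m_i}\bigl(X-\sqrt{-1}\,(m_i-2j)\bigr).
\]

\begin{proposition}\label{prop:pres}
We have $L=\Uc(\kk)v_\Lambda$. For every representation $E$ of $\kk$, evaluation
at $v_\Lambda$ gives
\[
\Hom_\kk(L,E)=\{w\in E\mid P_i(b_i)w=0\text{ for }0\leq i\leq r\}.
\]
\end{proposition}
\begin{proof}
The algebra $\kk$ is a complement to the Borel subalgebra. Thus the Verma module
is free of rank one over $\Uc(\kk)$, and each singular vector generates the same
submodule over $\kk$ as over $\g$. In the Verma module,
$f_i^{m_i+1}v_\Lambda=\pm P(b_i)v_\Lambda$ for a monic polynomial $P$ of degree
$m_i+1$. Then $P(b_i)$ kills the simple $\mathfrak{sl}_2$-module of dimension
$m_i+1$, on which $b_i$ has the distinct eigenvalues $\sqrt{-1}(m_i-2j)$. So
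$P=P_i$, and (R1) gives the claim.
\end{proof}

\begin{corollary}\label{cor:finite}
For every non-zero $q\in\C[x]$, the quotient $L/(q\kk)L$ is finite dimensional.
\end{corollary}
\begin{proof}
Consider the span of the elements of $\kk$ that act locally finitely on $L$. It
contains the $b_i$. It is stable under $\exp(s\ad b_i)$ for $s\in\C$, and hence
under $\ad b_i$, so it equals $\kk$. Choose locally finite elements
$\xi_1,\dots,\xi_n$ that span $\kk/q\kk$. By the PBW theorem, the finite
dimensional space $\C[\xi_1]\cdots\C[\xi_n]v_\Lambda$ maps onto the quotient.
\end{proof}

The next proposition shows that such quotients need not vanish. It uses the
generalized spin representations studied in \cite{HKL}.

\begin{proposition}\label{prop:exists}
There is a non-zero $\kk$-homomorphism from $L$ to a finite dimensional
representation killed by $I_{\{\pm2\}}$.
\end{proposition}
\begin{proof}
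Let $\go$ first be simply-laced, with root lattice $Q$, asymmetry function
$\epsilon$ and root vectors $E^\alpha$ as in \cite[\S7.8]{Kac}. The elements
$X_\alpha=E^\alpha+E^{-\alpha}$ span $\ko$. They commute if $(\alpha|\beta)=0$,
and $[X_\alpha,X_\beta]=\epsilon(\alpha,\beta)X_{\alpha+\beta}$ if
$(\alpha|\beta)=-1$. Let $A$ be the twisted group algebra of $Q/2Q$, with product
$e^\alpha e^\beta=\epsilon(\alpha,\beta)e^{\alpha+\beta}$. Then
$X_\alpha\mapsto\frac12e^\alpha$ is a representation of $\ko$ on $A$. Composing
with evaluation at $t=1$ gives a representation $\pi$ of $\kk$ with
$\pi(b_i)^2=-\frac14$ for all $i$.

Let $\chi_j$ be the automorphism of $\g$ that changes the signs of $e_j,f_j$ and
fixes the other generators. It combines an automorphism of $\go$ with
$t\mapsto\pm t$, and it preserves $\kk$ and $I_{\{\pm2\}}$. Let $\kk$ act on
$\End A$ by
\[
\xi\cdot T=\pi(\xi)T-T\pi(\chi_j\xi).
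\]
Then $b_i\cdot\mathrm{id}=0$ for $i\neq j$, and
$b_j^2\cdot\mathrm{id}=-\mathrm{id}$. By Proposition \ref{prop:pres}, there is a
homomorphism $L(\Lambda_j)\to\End A$ which is non-zero on the highest weight
vector. A general $L(\Lambda)$ is generated by the product of the highest weight
vectors in a tensor product of fundamental representations. We take the tensor
product of the homomorphisms.

If $\go$ is not simply-laced, it is the fixed subalgebra of a diagram
automorphism of an algebra $\go'$ of type $A_{2n-1}$, $D_n$ or $E_6$. This embeds
$\g$ in the affine algebra of $\go'$, compatibly with the involutions and with
$t$. The weight $\Lambda$ is the restriction of a dominant integral weight
$\Lambda'$, and $\Uc(\g)v_{\Lambda'}\simeq L(\Lambda)$. We restrict the
homomorphism found for $L(\Lambda')$.
\end{proof}

\section{$\kk$-structure of highest weight representations}\label{sec:structure}
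This section proves Theorem \ref{thm:main}. Subsection \ref{sec:finite} treats
the subrepresentations of finite codimension, and Subsection \ref{sec:levelone}
treats arbitrary ones at level one. Subsection \ref{sec:cosocle} combines the two
to study the cosocle filtration. Subsection \ref{sec:nonclosed} proves part
\textit{e}.

\subsection{Subrepresentations of finite codimension}\label{sec:finite}
In the full dual $L^*$ consider
\[
L^S=\{\varphi\in L^*\mid (q_S^n\kk)\,\varphi=0\text{ for some }n\}.
\]
By Corollary \ref{cor:finite}, this is the union of the finite dimensional
subrepresentations of $L^*$ supported in $S$. It is non-zero by Proposition
\ref{prop:exists}.

\begin{theorem}\label{thm:dual}
The action of $\kk$ on $L^S$ extends to commuting actions of the algebras $\g_p$,
$p\in S$, each of level $\ell$, and
\[
L^S\simeq\bigoplus_\lambda B_\lambda\otimes\Hc_\lambda .
\]
\end{theorem}
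\begin{proof}
First, we construct the action. An element $\xi\in\kk[q_S^{-1}]$ acts on $L$ by
its expansion at $t=0$, and on $L^*$ by $\xi\varphi=-\varphi\circ\xi$. For two
such elements, the form $(d\xi|\eta)$ is invariant under $t\mapsto t^{-1}$. The
residue theorem therefore gives
$\Res_{t=0}(d\xi|\eta)=-\sum_{p\in S}c_p(\xi,\eta)$, and so
\begin{equation}\label{eq:comm}
\xi\eta\varphi-\eta\xi\varphi=[\xi,\eta]\varphi
+\ell\sum_{p\in S}c_p(\xi,\eta)\,\varphi .
\end{equation}
Here the bracket is the pointwise one. If $q_S^n\kk$ kills $\varphi$ and
$\xi\in q_S^{-m}\kk$, then \eqref{eq:comm} shows that $q_S^{n+m+1}\kk$ kills
$\xi\varphi$. Thus $L^S$ is stable under $\kk[q_S^{-1}]$.

For $\eta\in\Kc$ and $\varphi$ killed by $q_S^n\kk$, set
$\eta\varphi=\xi\varphi$, where $\xi\in\kk[q_S^{-1}]$ is congruent to $\eta$
modulo $q_S^n\Oc$. This does not depend on the choices. Approximating to
sufficiently high order shows that \eqref{eq:comm} holds on $\Kc$. This gives the
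commuting actions.

Second, we prove integrability. Let $\eta$ be a Chevalley generator of $\g_p$,
and let $q_S^n\Oc$ kill $\varphi$. Some power of $\ad\eta$ vanishes. Hence there
is an $n'$ such that, for all $\zeta\in q_S^{n'}\Oc$ and all $j\geq0$, the element
$(\ad\eta)^j\zeta$ lies in $q_S^n\Oc$ and has no central term. Commuting $\zeta$
to the right gives $\zeta\eta^k\varphi=0$ for every $k$. So all the
$\eta^k\varphi$ lie in the single finite dimensional space
$(L/(q_S^{n'}\kk)L)^*$.

These spaces are stable under $\mathfrak t_p$, so we may assume that $\varphi$ is
a generalized weight vector. The $\eta^k\varphi$ then have distinct generalized
weights, and only finitely many are non-zero. Thus $\eta$ is locally nilpotent.

The raising generators of the $\g_p$ lie in $\Oc$. On $(L/(q_S^n\kk)L)^*$ they
are nilpotent operators which generate a nilpotent Lie algebra. By Lie's theorem
they are strictly upper triangular in a common basis. Hence (R2) applies to
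$\bigoplus_p\g_p$, and $L^S$ is a direct sum of modules $\Hc_\lambda$.

Third, we identify the multiplicities. The image of an $\Oc$-homomorphism
$V_\lambda\to L^S$ is killed by $\Oc^+$, so it lies in degree zero. The
multiplicity space of $\Hc_\lambda$ is therefore
\[
\Hom_\Oc(V_\lambda,L^S)=\Hom_\kk(V_\lambda,L^*)=\Hom_\kk(L,V_\lambda^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, a and b]
The annihilator of $W_N^S$ consists of the functionals killed by $I_S^{N+1}$.
Such a functional is killed by the $(N+1)$-st term of the lower central series of
$I_S$. This term is a $\C[x]$-module which maps onto $\go$ at every $p\notin S$.
By ($*$), the functional lies in $L^S$.

On $L^S$ the ideal $I_S$ lowers the degree. Conversely, a non-zero homogeneous
vector of positive degree is not killed by $\Oc^+$, hence not by the degree one
part of $\Oc^+$. By induction, a vector whose highest component has degree $n$
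survives some product of $n$ elements of $I_S$. So the vectors killed by
$I_S^{N+1}$ are exactly those of degree at most $N$. This proves \eqref{eq:main}.
In particular $W_N^S$ is proper and has finite codimension. The dual of
$W^S_{N-1}/W^S_N$ is $\bigoplus_\lambda B_\lambda\otimes(\Hc_\lambda)_N$. This is
a finite dimensional weight module over the reductive algebra $\kk/I_S$, so it is
semisimple.

The intersection $\bigcap_NW^S_N$ is the annihilator of $L^S$. It is stable under
$\kk[q_S^{-1}]$, hence under $\g$ by Lemma \ref{lem:ideals}. It is proper, and
$L$ is irreducible, so it is zero.

Finally, the dual of a finite dimensional quotient of $L$ lies in some $L^S$ and
has bounded degree. If it is simple, then it lies in degree zero and is one of
the $V_\lambda$.
\end{proof}

\begin{rem}\label{rem:relative}
We have $W_N^S=I_SW_{N-1}^S$, and $I_S$ kills the simple representations
supported in $S$. So $W_N^S$ is the intersection of the kernels of all
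homomorphisms from $W_{N-1}^S$ to such representations. In this sense
$(W^S_N)_N$ is the cosocle filtration relative to $S$.
\end{rem}

\subsection{Arbitrary subrepresentations at level one}\label{sec:levelone}
We study a subrepresentation through its leading terms, which form a module over
$\uu=t^{-1}\go[t^{-1}]$. The first lemma holds at every level.

\begin{lemma}\label{lem:extremal}
For each $d$ there is a $D$ such that, for every non-zero $v\in L_d$, the space
$\Uc(\uu)v$ contains all extremal weight vectors of degree greater than $D$.
\end{lemma}
\begin{proof}
Let $\nn_+\subset\g$ be generated by the $e_i$. By Appendix \ref{app:details},
there is a $D$ such that $\Uc(\nn_+)v_\mu\supset L_d$ for all extremal vectors
$v_\mu$ of degree greater than $D$. Fix such a $\mu$. The finite Weyl group
preserves $\uu$ and $L_d$, so we may assume that $\mu$ is dominant for $\go$. By
(R3), the positive root vectors of $\go$ kill $v_\mu$. Hence
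$\Uc(t\go[t])v_\mu\supset L_d$.

Write $v=\sum_\nu v_\nu$ as a sum of non-zero weight components, and choose among
them $\nu_0$ with $(\mu|\nu_0)$ minimal. The vector $v_{\nu_0}$ is not orthogonal
to $\Uc(t\go[t])v_\mu$. Taking adjoints, we find $U\in\Uc(\uu)$ of weight
$\mu-\nu_0$ with $Uv_{\nu_0}=v_\mu$. For any other component, $\beta=\nu-\nu_0$
is a non-zero element of the root lattice of $\go$ with $(\mu|\beta)\geq0$. Then
$(\mu+\beta|\mu+\beta)>(\Lambda|\Lambda)$, and $Uv_\nu=0$ by (R3). Thus
$Uv=v_\mu$.
\end{proof}

\begin{proposition}\label{prop:bounded}
Let $\ell=1$, and let $M\subset L$ be a non-zero $\kk$-subrepresentation. Then
$L/M$ contains only finitely many $\ko$-types.
\end{proposition}
\begin{proof}
Let $\gr M\subset L$ be spanned by the components of highest degree of the
elements of $M$. It is stable under $\ko$. It is also stable under $\uu$, because
$J\otimes t^{-n}+\tauo J\otimes t^n\in\kk$. As $\ko$-modules, $L/M$ and
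$X=L/\gr M$ are isomorphic.

Choose $d$ with $\gr M\cap L_d\neq0$, take $D$ from Lemma \ref{lem:extremal}, and
fix $n$ with $n^2-n>D$. Let $v\in\Go v_\Lambda$, and let $e\in\go$ be conjugate
to a long root vector. We claim that
\begin{equation}\label{eq:nil}
\bigl(e\otimes t^{-1}\C[t^{-1}]\bigr)^n\,v\subset\gr M .
\end{equation}
By the Bruhat decomposition, some $g\in\Go$ takes $v$ into $\C v_\Lambda$ and $e$
into the root space of a long root $\alpha$. Lemma \ref{lem:extremal} applies to
$g(\gr M)$ with the same $D$. So we may assume that $v=v_\Lambda$ and
$e\in\go_\alpha$.

The affine $\mathfrak{sl}_2$ belonging to $\alpha$ acts at level one. It
generates from $v_\Lambda$ an irreducible module, and
$m=\Lambda(\alpha^\vee)\in\{0,\pm1\}$. By the Frenkel-Kac construction \cite{FK},
the eigenspace of $\alpha^\vee$ with eigenvalue $m+2n$ in this module is
generated under $\alpha^\vee\otimes t^{-1}\C[t^{-1}]$ by one vector of degree
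$n^2+mn$. This vector is obtained from $v_\Lambda$ by reflections, so it is
extremal in $L$. It lies in $\gr M$ by Lemma \ref{lem:extremal}, and
\eqref{eq:nil} follows.

Filter $X=\Uc(\uu)L_0$ by the number of factors from $\uu$. The associated graded
space is a module over the symmetric algebra of $\uu$, generated by $L_0$. Choose
a basis $e^{(1)},\dots,e^{(k)}$ of $\go$ consisting of conjugates of a long root
vector. A monomial of length greater than $k(n-1)$ in the $e^{(j)}\otimes t^{-i}$
has $n$ factors with the same $j$. By \eqref{eq:nil} it kills $\Go v_\Lambda$,
which spans $L_0$. So the filtration stops at $k(n-1)$, and every $\ko$-type of
$X$ occurs in $\go^{\otimes j}\otimes L_0$ for some $j\leq k(n-1)$.
\end{proof}

To use this bound, write the sum of the positive coroots of $\go$ as
$2\rho^\vee=\sum_{i\geq1}n_ih_i$, and put
\[
h=\sqrt{-1}\,\sum_{i\geq1}\sqrt{n_i}\;b_i\in\ko .
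\]
This element lies in a principal $\mathfrak{sl}_2$ and is conjugate to
$2\rho^\vee$. It is therefore regular in $\go$, and it acts diagonalizably on $L$
with unbounded integer eigenvalues. Let $\kk=\kk_-\oplus\kk_0\oplus\kk_+$ be the
decomposition by the sign of the eigenvalues of $\ad h$. The summands are
$\C[x]$-modules, and $\kk_0$ is abelian. We call a representation \emph{bounded}
if $h$ acts diagonalizably with finitely many eigenvalues, all of them integers.
The next lemma adapts the finiteness argument for Weyl modules of Chari and
Pressley \cite{CP}.

\begin{lemma}\label{lem:weyl}
Let $X$ be a bounded representation of $\kk$.
\begin{enumerate}
\item If $v\in X$ is killed by $\kk_+$ and is an eigenvector of $\kk_0$, then
$\Uc(\kk)v$ is finite dimensional. The same holds with $\kk_-$ in place of
$\kk_+$.
\item If $X$ is simple, then it is finite dimensional, and the eigenspace for the
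largest eigenvalue of $h$ is a line.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(e',h',f')$ be the $\mathfrak{sl}_2$-triple of the highest root of $\go$
with respect to $h$. The lines $\C e'$ and $\C f'$ are eigenspaces of $\ad h$, so
they are stable under $\tauo$. The two signs of $\tauo$ agree because
$(e'|f')\neq0$. Hence $h'\in\ko$, and for a suitable $s\in\{0,1\}$ the elements
$\mathsf E=xy^se'$ and $\mathsf F=y^sf'$ lie in $\kk$. Their bracket is $gh'$,
where $g=x(x^2-4)^s$.

As $X$ is bounded, $\mathsf F^{n+1}v=0$ for some $n$. By Garland's identity
\eqref{eq:garland},
\[
0=\mathsf E^n\mathsf F^{n+1}v=(q\mathsf F)v,
\]
where $q$ is a polynomial of degree exactly $n$ in $g$. Commuting with the
$x^jh'\in\kk_0$ shows that $\C[x]q\mathsf F$ kills $v$. So do all its iterated
brackets with $\kk_+$. They span a $\C[x]$-module, which maps onto $\go$ at a
general point, since $f'$ is a lowest weight vector of the adjoint
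representation. By ($*$), a non-zero ideal $q'\kk$ kills $v$, and hence kills
$\Uc(\kk)v$. This module is then a quotient of $\Uc(\kk_-/q'\kk_-)$. Its
$h$-eigenspaces are finite dimensional and finite in number. Replacing $h$ by
$-h$ gives the second statement of \textit{a}.

If $X$ is simple, its top eigenspace is a simple $\kk_0$-module by the PBW
theorem. As $\kk_0$ is abelian and has countable dimension over $\C$, this module
is a line. Now apply \textit{a}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, d]
The first statement is Proposition \ref{prop:bounded}. Let $M/M'$ be a simple
subquotient. If $M'\neq0$, then $M/M'$ is bounded and Lemma \ref{lem:weyl}
applies. If $M'=0$, then $M$ meets some $W_N^S$ trivially by part \textit{a}, and
so it embeds in a finite dimensional space.
\end{proof}

\subsection{Cosocle filtration}\label{sec:cosocle}
To show that the radical vanishes, we let two evaluation points collide and
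recover the action of $\g$ in the limit. The following lemma is the construction
of a primary field, as in \cite{TK}.

\begin{lemma}\label{lem:collision}
Let $V=V(\mu)$ with $\mu\neq0$ and $\mu(\theta^\vee)\leq\ell$, and let $\Hc$ be
the vacuum module of level $\ell$ in the variable $u$. There are linear maps
$Y_n:\End V\to\Hc_n$, with $Y_1$ surjective, such that
$Y_\varepsilon=\sum_n\varepsilon^nY_n$ satisfies
\[
\xi\,Y_\varepsilon(A)=Y_\varepsilon\bigl(\xi(\varepsilon)A-A\,\xi(0)\bigr)
\qquad\text{for }\xi\in\go[[u]].
\]
\end{lemma}
\begin{proof}
By (R1), the graded dual of $\Hc$ is generated over $\go[u]$ by one vector $w$,
with defining relations $\go w=0$ and $(f_\theta\otimes u)^{\ell+1}w=0$. Let
$\go[u]$ act on $\End V$ by $\xi\cdot A=\xi(1)A-A\xi(0)$. The functional $\tr$
satisfies both relations, because $f_\theta^{\ell+1}=0$ on $V$. Transposing gives
a homomorphism $(Y_n)_n:\End V\to\prod_n\Hc_n$ with $Y_0(A)=\tr(A)|0\rangle$. In
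components,
\[
JY_n(A)=Y_n([J,A]),\qquad (J\otimes u^m)Y_{n}(A)=Y_{n-m}(JA)\quad(m\geq1),
\]
where $Y_n=0$ for $n<0$. This is the stated identity. In particular
$(J\otimes u)Y_1(A)=\tr(JA)|0\rangle$, so $Y_1\neq0$. As $\Hc_1\simeq\go$ is
simple, $Y_1$ is surjective.
\end{proof}

\begin{theorem}\label{thm:radzero}
If $(\go,\ell)\neq(E_8,1)$, then the intersection $R$ of the maximal
subrepresentations of finite codimension in $L$ is zero.
\end{theorem}
\begin{proof}
The hypothesis says exactly that a weight $\mu$ as in Lemma \ref{lem:collision}
exists. Fix $v\in R$ and a simple finite dimensional subrepresentation
$E\subset L^*$, say $E\subset L^S$. Let $p=a+a^{-1}\notin S$. In
$L^{S\cup\{p\}}$ the algebra $\Oc_p$ kills $E$. By Theorem \ref{thm:dual}, the
action of $\g_p$ on $E$ gives a $\kk$-homomorphism $E\otimes\Hc\to L^*$, where
$\Hc$ is the vacuum module at $p$.

First, we show that the image of $E\otimes\Hc_1$ annihilates $v$. For
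$z\in\C^\times\setminus\{\pm1\}$ let $E_z=E\otimes\End V$, where $\xi\in\kk$ acts
on the second factor by $A\mapsto\xi(z)A-A\xi(a)$. This is a tensor product of
simple finite dimensional representations, so it is semisimple. Hence every
homomorphism $L\to E_z^*$ kills $v$. Write $v=Uv_\Lambda$ with $U\in\Uc(\kk)$. By
Proposition \ref{prop:pres},
\begin{equation}\label{eq:kernels}
\bigcap_i\ker P_i(b_i)\subset\ker U\qquad\text{on }E_z^* .
\end{equation}
The matrices of these operators are Laurent polynomials in $z$. The inclusion
says that appending the rows of $U$ to the rows of the $P_i(b_i)$ does not
increase the rank. It holds for almost all $z$, hence over the field $\C(z)$, and
hence over $\C((\varepsilon))$ with $z=a+\varepsilon$.

By Lemma \ref{lem:collision}, the map
$\varphi\otimes A\mapsto\varphi\otimes Y_\varepsilon(A)$ induces a homomorphism
$E_{a+\varepsilon}\to L^*[[\varepsilon]]$. Its transpose
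$L\to E_{a+\varepsilon}^*$ takes $v_\Lambda$ into the left side of
\eqref{eq:kernels}, and so it kills $v$. The coefficient of $\varepsilon$ gives
the assertion, because $Y_1$ is surjective.

Second, let $\varphi\in E$ and $\zeta\in\kk$. The element $\zeta/(x-p)$ is regular
on $S$ and has at most a simple pole at $p$. It therefore maps $\varphi$ into the
image of $E\otimes\Hc_{\leq1}$. Thus, for all $p\notin S$,
\begin{equation}\label{eq:poly}
0=\varphi\Bigl(\frac{\zeta}{x-p}\,v\Bigr)
=\sum_{n\geq0}p^n\,\varphi\bigl((x^{-n-1}\zeta)\,v\bigr).
\end{equation}
The sum is finite, so each coefficient vanishes. Also $\varphi(\zeta v)=0$. By
Lemma \ref{lem:ideals}, $\varphi(\g v)=0$. As $E$ was arbitrary, $R$ is stable
under $\g$. It is proper by Proposition \ref{prop:exists}, so $R=0$.
\end{proof}

It remains to treat $\go=E_8$ and $\ell=1$. The involution $\tauo$ is inner, so
each $\g_p$ has type $E_8^{(1)}$, which has a single integrable highest weight
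module of level one. For $p\neq\pm2$ this is the vacuum module. For $p=\pm2$ it
is the twisted vertex operator module $\Hc_\pm$ of \cite[Chapter 7]{FLM}. Its
degree zero part is the vector representation $\mathbf{16}$ of
$\ko=\mathfrak{so}(16)$, and its graded dimension is
\begin{equation}\label{eq:char}
16\prod_{k\geq1}(1-s^{2k-1})^{-8}=16+128s+576s^2+\dots
\end{equation}
So each $S$ has one label, with $V_\lambda=\mathbf{16}\otimes\mathbf{16}$. By
Proposition \ref{prop:pres}, $B_\lambda$ consists of $\ko$-invariant vectors, so
its dimension is at most one. By Proposition \ref{prop:exists} it is exactly one.
Hence
\begin{equation}\label{eq:e9}
L^S\simeq\Hc_+\otimes\Hc_-\otimes\Hc^{\otimes(|S|-2)} .
\end{equation}
In particular $W_0=W_0^S$ does not depend on $S$. Let $G:L\to L/W_0$ be the
projection.

\begin{theorem}\label{thm:e9}
Let $(\go,\ell)=(E_8,1)$. Then $W_0$ is the only maximal subrepresentation of
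$L$, and
\[
\rad^2L=\{v\in L\mid G(\eta v)=0\text{ for all }\eta\in\g\}
\]
has infinite codimension. Moreover, $\rad^nL\neq0$ for all $n$, and
$\bigcap_n\rad^nL=0$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main}\,\textit{d}, maximal subrepresentations have finite
codimension. The first claim therefore follows from \eqref{eq:e9}. As $L$ is
cyclic, $W_0$ contains every proper subrepresentation.

In the same way, each simple quotient of $W_0$ is finite dimensional, and so it
is killed by some $I_S$. Hence $\rad W_0=\bigcap_SW_1^S$. By \eqref{eq:e9}, the
dimension of $W_0/W_1^S$ grows without bound with $|S|$. The vectors of degree at
most one in $L^S$ are sums of functionals $\varphi$ and $\xi\varphi$, with
$\varphi\in(L/W_0)^*$ and $\xi\in\kk[q_S^{-1}]$. So they kill every $v$ with
$G(\g v)=0$; note that $K\in\g$ gives $G(v)=0$. Conversely, a vector in
$\bigcap_SW_1^S$ satisfies \eqref{eq:poly} for all such $\varphi$ and all
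$p\neq\pm2$, and hence $G(\g v)=0$.

The radical is monotone, so $\rad^nL\subset W^S_{n-1}$ by induction. This gives
the zero intersection.

It remains to show that $\rad M\neq0$ whenever $0\neq M\subset W_0$. By
Proposition \ref{prop:bounded}, the eigenvalues of $h$ on $L/M$ lie in some
interval $[-m,m]$. Let $\kappa$ be the largest eigenvalue of $\ad h$. Let
$E=M/M'$ be a simple quotient, which is finite dimensional, and let $j$ be the
largest eigenvalue of $h$ on $E$. Suppose that $j>m+\kappa$. The dual of $L/M'$
is bounded. Its lowest eigenspace has eigenvalue $-j$ and is a line $\C\varphi$.
By Lemma \ref{lem:weyl}, $\varphi$ generates a finite dimensional
subrepresentation of $L^*$.

Choose $S$ such that $\varphi\in L^S$ and $I_SE=0$. Then
$I_S\varphi\subset(L/M)^*$. But the eigenvalues of $h$ on $I_S\varphi$ are at
most $\kappa-j<-m$, so $I_S\varphi=0$. Thus
$\varphi\in(L/W_0)^*\subset(L/M)^*$, which contradicts $j>m$.

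The same argument applies to $-h$. So the eigenvalues of $h$ on all simple
quotients of $M$, and hence on $L/\rad M$, lie in $[-m-\kappa,m+\kappa]$. As $L$
is not bounded, $\rad M\neq0$.
\end{proof}

Theorems \ref{thm:radzero} and \ref{thm:e9} prove part \textit{c} of Theorem
\ref{thm:main}.

\subsection{Subrepresentations not detected in finite dimensions}
\label{sec:nonclosed}
We return to arbitrary $\go$ and $\Lambda$. The Sugawara operators $T_n$
\cite[\S12.8]{Kac} lower the degree by $n$ and satisfy
$[T_n,J\otimes f]=-J\otimes t^{n+1}f'$. We use infinite linear combinations of
them.

\begin{proof}[Proof of Theorem \ref{thm:main}, e]
Take $G:L\to E$ from Proposition \ref{prop:exists}, so that
$G(v_\Lambda)\neq0$. Define the $\kk$-subrepresentation
\[
M=\{v\in L\mid G(\eta v)=0\text{ for all }\eta\in\g\}.
\]
For arbitrary complex numbers $\gamma_n$, the operator
$T=\sum_{n\geq1}\gamma_nT_n$ is defined on $L$, and $[T,\kk]\subset\go((t))$.
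Hence $GT:M\to E$ is a $\kk$-homomorphism.

Choose $H$ in the Cartan subalgebra of $\go$ with $\ell(H|H)=1$, and put
\[
\xi_m=H\otimes yx^m\in I_{\{\pm2\}},\qquad
v_m=(\xi_{m+1}^2-\xi_m\xi_{m+2})v_\Lambda\qquad(m\geq0).
\]
Since $G\xi_i=0$, every operator $A$ on $L$ satisfies
$GA\xi_i\xi_j=G[[A,\xi_i],\xi_j]$. For $A\in\g$, the double bracket has no
central term and depends only on $i+j$. Thus $v_m\in M$. For $A=T_n$ we have
$[[T_n,H\otimes f],H\otimes g]=\Res_{t=0}t^{n+1}f'g'\,dt$. With $f_m=yx^m$, one
finds
\[
(f_{m+1}')^2-f_m'f_{m+2}'=(x')^2f_m^2=t^{-2}y^4x^{2m}.
\]
Therefore
\begin{equation}\label{eq:triangular}
G(T_nv_m)=\bigl(\text{coefficient of $t^{-n}$ in }y^4x^{2m}\bigr)\,G(v_\Lambda).
\end{equation}
The coefficient is $1$ for $n=2m+4$ and $0$ for larger $n$.

It follows that $(GT_n)_n:M\to\bigoplus_{n\geq1}E$ has infinite dimensional image.
Finitely generated submodules of $\bigoplus_nE$ are finite dimensional. So $M$ is
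not finitely generated, and $L$ is not Noetherian.

By \eqref{eq:triangular}, we can also choose the $\gamma_n$ such that
$G(Tv_m)=m!\,G(v_\Lambda)$ for all $m$. Let $M'$ be the kernel of $GT$ on $M$.
Suppose that $M'$ is an intersection of subrepresentations of finite codimension
in $L$. Since $M/M'$ is finite dimensional, there is then a single such
subrepresentation $M''$ with $M''\cap M=M'$. Hence some functional $\varphi$ on
$L/M''$ satisfies $\varphi(v_m)=m!$ for all $m$. But $L/M''$ is a finite
dimensional representation of some $\kk/q\kk$, and in this algebra
$\xi_m=x^m\xi_0$ grows at most exponentially in $m$. The same is then true of
$\varphi(v_m)$, a contradiction.
\end{proof}

\section{Examples and applications to supergravity}\label{sec:examples}

\subsection{Basic representation of affine $\mathfrak{sl}_2$}\label{sec:sl2}
For $a\in\C^\times\setminus\{\pm1\}$, tensor the two-dimensional evaluation
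representation at $t=a$ with the character $b_0\mapsto0$, $b_1\mapsto\sqrt{-1}$,
which factors through evaluation at $t=\pm1$. This gives the simple
representation
\[
b_0\mapsto\begin{pmatrix}0&-a^{-1}\\a&0\end{pmatrix},\qquad
b_1\mapsto\begin{pmatrix}\sqrt{-1}&1\\-1&\sqrt{-1}\end{pmatrix}.
\]
Here $b_0^2=-1$, and $b_1$ has a kernel. By Proposition \ref{prop:pres}, this
representation is a quotient of $L(\Lambda_0)$. Since $\tr(b_0b_1)=a+a^{-1}$, we
obtain infinitely many inequivalent simple quotients. None of them is a
representation of the double parabolic algebra.

\subsection{Basic representation of $\mathfrak e_9$}
Let $S=\{\pm2\}$. By \eqref{eq:char} and \eqref{eq:e9},
\[
(L/W^S_N)^*\simeq(\Hc_+\otimes\Hc_-)_{\leq N},\qquad
\sum_{N\geq0}\dim(W^S_{N-1}/W^S_N)\,s^N=256\prod_{k\geq1}(1-s^{2k-1})^{-16}.
\]
The first three dimensions are $256$, $4096$ and $34816$. K\"onig's module
$\mathrm{Ver}_R(N)$ has parabolic levels $0,\dots,N$, so it is a quotient of
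$L/W^S_N$. It is built from $2^8$ vectors and sixteen commuting generators in
each odd level. The dimensions agree, and so the two modules are isomorphic.

In \cite[Section 6.3]{Koenig}, a factorization of $\mathrm{Ver}_R(N)$ into two
representations of the single parabolic algebra is proposed for $N\leq2$ by
comparing dimensions. The formula above gives such a factorization for all $N$,
truncated at total level $N$. The factors are the graded duals of $\Hc_+$ and
$\Hc_-$. Every $\kk$-covariant map from the gauge field representation to a
finite dimensional parabolic representation, such as a space of fermion
bilinears, factors through one of these truncations.

There are also quotients which are not parabolic. For every
$a\in\C^\times\setminus\{\pm1\}$, the subspace
$\mathbf{16}\otimes\mathbf{16}\otimes\Hc_{\leq1}$ of \eqref{eq:e9} gives a
quotient of $L$ of dimension $256\cdot249$. It is a non-split extension of
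$\mathbf{16}\otimes\mathbf{16}$ by
$\mathbf{16}\otimes\mathbf{16}\otimes\mathbf{248}$, with the last factor
evaluated at $t=a$. Nevertheless, by Theorem \ref{thm:e9}, every vector with
non-zero image in $\mathbf{16}\otimes\mathbf{16}$ generates the whole basic
representation under $\kk$.

\appendix
\section{Definitions and notations}\label{app:def}
The \emph{radical} $\rad M$ of a representation is the intersection of its
maximal subrepresentations, and the \emph{cosocle filtration} is the sequence
$(\rad^nM)_{n\geq0}$. These are the definitions of \cite{Koenig}. If
$M'\subset M$, then $\rad M'\subset\rad M$, because a homomorphism from $M$ to a
simple module is zero or surjective on $M'$.

The split real forms of $\kk$ and $L$ complexify to the objects studied here. A
simple real module has semisimple complexification, and a simple complex module
is semisimple as a real module. Hence the radical commutes with complexification,
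and part \textit{c} of Theorem \ref{thm:main} holds for the real forms too. The
$W_N^S$ are defined over $\mathbb R$ whenever $S$ is stable under complex
conjugation.

\section{Details in proofs}\label{app:details}
Both statements below are standard. We include the short arguments.

\paragraph{Demazure modules.}
Put $D_w=\Uc(\nn_+)v_{w\Lambda}$. We show that $D_w\supset L_d$ for all
sufficiently long $w$. Let $w=s_iw'$ be longer than $w'$. Then $v_{w'\Lambda}$
and $v_{w\Lambda}$ are the highest and lowest weight vectors of one simple module
over the $i$-th $\mathfrak{sl}_2$. By the PBW theorem, $D_w$ is the module
generated by $v_{w'\Lambda}$ under the $i$-th minimal parabolic subalgebra. So
$D_w\supset D_{w'}+f_iD_{w'}$. By induction, $D_w$ contains
$f_{j_1}\cdots f_{j_k}v_\Lambda$ for every subword $(j_1,\dots,j_k)$ of a reduced
word for $w$.

The space $L_d$ is spanned by such monomials of length at most some $k$. Proper
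standard parabolic subgroups of the affine Weyl group are finite. Hence there is
a $c$ such that every reduced word of length $c$ contains all letters. A reduced
word of length at least $ck$ then contains every word of length at most $k$ as a
subword. Only finitely many $w$ are shorter, and $D$ in Lemma \ref{lem:extremal}
can be taken to be the largest degree of $v_{w\Lambda}$ among them.

\paragraph{Garland's identity.}
In the notation of Lemma \ref{lem:weyl}, we need the following consequence of an
identity of Garland \cite{Garland}:
\begin{equation}\label{eq:garland}
\mathsf E^n\mathsf F^{n+1}v=\sum_{j=0}^na_j\,(g^j\mathsf F)v,\qquad
a_j\in\C,\quad a_n=(-1)^nn!\,(n+1)!\,.
\end{equation}
The elements $g^j\mathsf F$, $g^{j+1}h'$ and $g^j\mathsf E$ with $j\geq0$ span a
Lie algebra. It is bigraded, with respective bidegrees $(j,j+1)$, $(j+1,j+1)$ and
$(j+1,j)$. By the PBW theorem,
\[
\mathsf E^n\mathsf F^{n+1}\equiv\sum_{j=0}^n(g^j\mathsf F)Z_{n-j}
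\]
modulo the left ideal generated by the $g^j\mathsf E$. Here $Z_k$ is a polynomial
of bidegree $(k,k)$ in the $g^ih'$, so it acts on $v$ by a scalar, and $Z_0$ is a
constant. To find $Z_0$, map this Lie algebra to $\mathfrak{sl}_2$ by $g\mapsto1$
and act on the highest weight vector $w$ of the Verma module of weight zero.
There $e^nf^{n+1}w=(-1)^nn!\,(n+1)!\,fw$, which gives \eqref{eq:garland}.

\begin{thebibliography}{99}
\bibitem{Berman} S.~Berman, On generators and relations for certain involutory
subalgebras of Kac-Moody Lie algebras, Comm. Algebra 17 (1989).
\bibitem{NS} H.~Nicolai and H.~Samtleben, On $K(E_9)$, arXiv:hep-th/0407055.
\bibitem{KKLN} A.~Kleinschmidt, R.~K\"ohl, R.~Lautenbacher and H.~Nicolai,
Representations of involutory subalgebras of affine Kac-Moody algebras,
arXiv:2102.00870.
\bibitem{SW} H.~Samtleben and M.~Weidner, Gauging hidden symmetries in two
dimensions, JHEP 08 (2007) 076.
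\bibitem{Koenig} B.~K\"onig, $\kk$-structure of basic representation of affine
algebras, arXiv:2407.12748.
\bibitem{FKLMM} B.~Feigin, R.~Kedem, S.~Loktev, T.~Miwa and E.~Mukhin,
Combinatorics of the $\widehat{\mathfrak{sl}}_2$ spaces of coinvariants,
Transform. Groups 6 (2001), 25--52.
\bibitem{Feigin} E.~Feigin, Systems of correlation functions, coinvariants and
the Verlinde algebra, arXiv:1003.2949.
\bibitem{HK} J.~Hong and S.~Kumar, Conformal blocks for Galois covers of
algebraic curves, arXiv:1807.00118.
\bibitem{Beauville} A.~Beauville, Conformal blocks, fusion rules and the Verlinde
formula, arXiv:alg-geom/9405001.
\bibitem{BS} R.~Biswal and S.~J.~Sierra, Ideals in enveloping algebras of affine
Kac-Moody algebras, arXiv preprint (2021).
\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.
\bibitem{Kostant} B.~Kostant, A branching law for subgroups fixed by an
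involution and a noncompact analogue of the Borel-Weil theorem,
arXiv:math/0205283.
\bibitem{HKL} G.~Hainke, R.~K\"ohl and P.~Levy, Generalized spin representations,
M\"unster J. Math. 8 (2015).
\bibitem{FK} I.~B.~Frenkel and V.~G.~Kac, Basic representations of affine Lie
algebras and dual resonance models, Invent. Math. 62 (1980).
\bibitem{CP} V.~Chari and A.~Pressley, Weyl modules for classical and quantum
affine algebras, Represent. Theory 5 (2001).
\bibitem{TK} A.~Tsuchiya and Y.~Kanie, Vertex operators in conformal field theory
on $\mathbb P^1$ and monodromy representations of braid group, Adv. Stud. Pure
Math. 16 (1988).
\bibitem{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, \emph{Vertex operator
algebras and the Monster}, Academic Press, 1988.
\bibitem{Garland} H.~Garland, The arithmetic theory of loop algebras, J. Algebra
53 (1978).
\end{thebibliography}

\end{document}
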